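# Single-peaked coalition formation: an approximation scheme and the limit of exact algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio solved Woeginger's hiking problem and left open the utilitarian problem for single-peaked anonymous hedonic games. We show that this problem is NP-hard already with utilities in {0,1,2}, and that welfare maximization has a polynomial-time approximation scheme for arbitrary nonnegative single-peaked utilities. The scheme handles any constraints on group sizes that a polynomial-size automaton can check along the axis. In particular, it applies to Monroe's multiwinner voting rule. We also prove that Monroe's rule with Borda scores is NP-hard on single-peaked elections, a case left open by Betzler, Slinko and Uhlmann.

## 1. Introduction

A function on a linearly ordered set, the *axis*, is *single-peaked* if it is nondecreasing up to some point, its *peak*, and nonincreasing from there on. Ties are allowed.

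### 1.1 Previous results

In an *anonymous hedonic game*, $n$ agents are partitioned into groups. Agent $i$ receives utility $u_i(s)\ge0$ in a group of size $s$. The *welfare* of a partition is the sum of the utilities.

Woeginger [2] asked whether one can efficiently decide if everyone can be satisfied when each agent approves an interval of sizes. Constantinescu et al. [1] showed that one can, building on Even et al. [3]. For single-peaked preferences they also optimize the egalitarian objective. They optimize the sum in two special cases: two utility values per agent, and a common cost function satisfying quadrangle inequalities. The general utilitarian problem is their concluding open problem. The best approximation ratio I know for it is $1-1/e$, which follows from submodular maximization under a knapsack constraint [7].

A related question arises in voting. *Monroe's rule* selects $k$ candidates and assigns $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ of the $n\ge k$ voters to each, maximizing total utility. For single-peaked elections, Betzler, Slinko and Uhlmann [4] solved the approval and egalitarian versions. They proved hardness for specially constructed voter-dependent scores and left open the standard case of Borda scores. Borda hardness is known on the different domain of single-crossing elections [6]. The best constant ratios I know are $1-1/e$ in general and about $0.715$ for Borda scores [5].

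This account is from memory. I know of no later resolution of these questions.

### 1.2 New results

We treat both settings as cases of one problem.

**Single-peaked assignment.** There are $n$ agents and alternatives $1,\dots,m$, listed in axis order. Each agent has a single-peaked utility $u_i:[m]\to\mathbb Z_{\ge0}$, written in binary.

The input also contains a *load graph*. This is a directed multigraph with layers $0,\dots,m$, a source in layer $0$ and a sink in layer $m$. Each arc goes from one layer to the next and has a label in $\{0,\dots,n\}$. There is a source–sink path, and the labels on every such path sum to $n$.

An assignment of agents to alternatives is *feasible* if its loads $(x_1,\dots,x_m)$ are the labels of a source–sink path. Here $x_j$ is the number of agents assigned to $j$. We seek a feasible assignment of maximum welfare.

For a hedonic game, the alternatives are the group sizes, in any given axis order. The load of size $s$ must be a multiple of $s$, and a node records the total load so far. For Monroe's rule, a node also records the number of winners so far. In the same way one can bound the number of groups, allow each size only once, or impose arbitrary lower and upper quotas.

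Let $|I|$ denote the input length.

**Theorem 1 (main theorem).** For every $\varepsilon\in(0,1)$, a feasible assignment of welfare at least $(1-\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $|I|^{O(\varepsilon^{-4}\log^2(2/\varepsilon))}$. In particular, single-peaked anonymous hedonic games and single-peaked Monroe elections have a PTAS for arbitrary nonnegative utilities.

There is also a version for costs.

**Theorem 2.** Suppose the agents have nonnegative integer costs $c_i$, with each $-c_i$ single-peaked. For every $\eta\in(0,1)$, one can compute in time $|I|^{O(\eta^{-3}\log(2/\eta))}$ a feasible assignment and a set of at most $\eta n$ agents such that the total cost of the other agents is at most the minimum total cost of a feasible assignment.

The next two theorems answer the open questions of [1] and [4].

**Theorem 3.** Maximizing welfare in anonymous hedonic games is NP-hard for utilities in $\{0,1,2\}$ that are single-peaked in the natural order of sizes. Minimizing total cost is strongly NP-hard for strictly single-peaked preferences in that order.

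**Theorem 4.** Computing an optimal Monroe assignment with Borda scores is NP-hard on single-peaked elections.

Thus the two-value algorithm of [1] cannot be extended to three values, and neither application of Theorem 1 has an FPTAS, unless P = NP. Section 7 shows that Theorem 1 fails for hedonic games with two peaks. I do not obtain a multiplicative approximation for the cost objective when every agent's cost is counted.

### 1.3 Method

The main tool is a structural statement that does not involve utility values. After discarding an $\eta$-fraction of the agents, any assignment can be replaced by *pools* of interchangeable seats. No remaining agent is worse off, and the number of pools crossing any point of the axis depends only on $\eta$. Such structures can be optimized by dynamic programming.

The proof uses a stopping rule modelled on sparse families in dyadic harmonic analysis [11], together with the rounding of time windows familiar from scheduling. To handle utilities of very different magnitudes, we combine the shifting technique [12] with an exchange argument that makes the different magnitudes nest.

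## 2. Tapes and plans

Fix a peak for every agent. Form a *tape* consisting of blocks $1,\dots,m$. Block $j$ has one cell for each agent with peak $j$, followed by $n$ cells called *seats*. The tape has $T=n(m+1)$ cells.

Identify each agent with its cell, and write $u_i(z)=u_i(j)$ for every cell $z$ in block $j$. Then $u_i$ is single-peaked on the tape, with peak $i$.

Subdivide each load-graph arc from layer $j-1$ to layer $j$ into a path with one arc for each cell of block $j$. If the original label was $x$, call the arcs of the first $x$ seats *open*. The resulting graph $G$ has layers $0,\dots,T$. An arc entering layer $z$ *reads* cell $z$.

Every source–sink path of $G$ opens exactly $n$ seats. Hence any matching of some agents to those seats extends to a feasible assignment. The extension does not decrease welfare. Conversely, every feasible assignment arises from such a path and matching.

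Let $\mu$ be a matching of some agents to distinct seats. The *window* of a matched agent $i$ is the tape interval with endpoints $i$ and $\mu(i)$. The agent likes every cell in its window at least as much as $\mu(i)$.

**Definitions.**

- A *pool* is a pair $(A,S)$ consisting of a nonempty set of agents and an equally large set of seats. Its *span* is the smallest tape interval containing $A\cup S$.
- A *plan* is a collection of pools that share no agents or seats. Its *width* is the maximum number of spans containing one cell.
- A plan *refines* $\mu$ if it uses only agents and seats used by $\mu$, and, in each pool $(A,S)$, the set $S$ lies in the window of every agent in $A$.

Given single-peaked functions $v=(v_i)$ on the tape, the *credit* of $i\in A$ is
$$\min\{v_i(\min S),\,v_i(\max S)\}.$$
However $A$ is matched to $S$, each agent receives at least its credit. Let $\operatorname{val}_v(\mathcal P)$ be the total credit in a plan $\mathcal P$.

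A plan refining $\mu$ has two immediate properties.

**(R1)** If $v_i$ has peak $i$, a pooled agent $i$ has credit at least $v_i(\mu(i))$.

**(R2)** The span of a pool is contained in the union of its agents' windows. Indeed, these windows all contain $S$, so their union is an interval containing $A\cup S$.

## 3. The pooling lemma

**Lemma 5.** Let $\eta\in(0,1)$. Every matching $\mu$ of $N$ agents is refined by a plan of width $O(\eta^{-3}\log(2/\eta))$ containing at least $(1-\eta)N$ agents.

**Proof.** Let $\delta=2^{-b}$ be the largest power of two with $6\delta\le\eta$. Thus $\delta\le1/8$. Put
$$\gamma=\frac{\delta}{14(b+2)}.$$

Number the seats used by $\mu$ as $1,\dots,N$ from left to right. Until the final paragraph of the proof, intervals are intervals of integers in this numbering, and length means cardinality.

The used seats in the window of $i$ form an interval $W_i$. One endpoint is its own seat $t_i$. Call the other endpoint $h_i$, possibly equal to $t_i$. The $t_i$ are distinct, and no used seat lies strictly between agent $i$ and seat $h_i$.

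A *dyadic interval* is a set $[a2^r,(a+1)2^r)\cap\mathbb Z$ with $a\in\mathbb Z$ and integer $r\ge0$. Any two are nested or disjoint.

**Step 1: select a sparse family of intervals.** Place agent $i$ at the dyadic interval $P_i$ satisfying
$$h_i\in P_i,\qquad |P_i|\le |W_i|<2|P_i|.$$
Process dyadic intervals from long to short. If at least $\gamma|Q|$ agents are currently at $Q$, then *mark* $Q$, and all these agents stop there. Otherwise, move each such agent $i$ to the half of $Q$ containing $h_i$.

Every agent stops, since an occupied interval of length one is marked. Let $Q_i$ be the interval where $i$ stops. Call $i$ *demoted* if $Q_i\ne P_i$. Then:

(a) The marked intervals have total length at most $N/\gamma$, because each agent stops once.

(b) At most $2\gamma|Q|$ demoted agents stop at $Q$, because they all came from its unmarked parent.

(c) No marked interval $Q$ satisfies $Q_i\subsetneq Q\subseteq P_i$.

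**Step 2: shrink and round the windows.** If $i$ is not demoted, put $W_i'=W_i$. Otherwise, let $W_i'$ consist of the $|Q_i|$ elements of $W_i$ nearest to $h_i$. In both cases,
$$h_i\in W_i'\subseteq W_i,\qquad |Q_i|\le|W_i'|<2|Q_i|. \tag{1}$$

A *$Q$-tile* is any dyadic interval of length $\max\{1,\delta|Q|\}$. Let $W_i''$ be the union of the $Q_i$-tiles contained in $W_i'$. This removes at most $\delta|Q_i|$ elements from each end of $W_i'$. Hence $W_i''$ is an interval of length at least $|Q_i|/2$.

We claim that every interval $J$ satisfies
$$|\{i:W_i''\subseteq J\}|\le(1+5\delta)|J|. \tag{2}$$

Put $\lambda=|J|$, and let $J^+$ be the set of integers within distance $2\delta\lambda$ of $J$. If $W_i''\subseteq J$, then $|Q_i|\le2\lambda$, and therefore $W_i'\subseteq J^+$. We divide these agents into two types.

First consider those that are not demoted or have $|P_i|\le\delta\lambda$. In the former case, $t_i\in W_i'\subseteq J^+$. In the latter case, $W_i$ meets $J$ and has length less than $2\delta\lambda$, so again $t_i\in J^+$. Since the $t_i$ are distinct, there are at most $(1+4\delta)\lambda$ agents of this type.

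The remaining agents are demoted and have $|P_i|>\delta\lambda$. Let $\mathcal Q$ be the set of their stopping intervals. Each member of $\mathcal Q$ meets $J^+$ and has length at most $2\lambda$. All members therefore lie in one interval of length $7\lambda$.

The members of $\mathcal Q$ of length at most $\delta\lambda$ are pairwise disjoint. Otherwise we would have $Q_i\subsetneq Q_{i'}$ with $|Q_{i'}|\le\delta\lambda<|P_i|$, contradicting (c). The other members have at most $b+1$ different lengths, and members of equal length are disjoint.

Thus $\mathcal Q$ has total length at most $7(b+2)\lambda$. By (b), there are at most $14\gamma(b+2)\lambda=\delta\lambda$ agents of the second type. This proves (2).

**Step 3: rematch and form pools.** For a set $X$ of agents, let $\Gamma(X)=\bigcup_{i\in X}W_i''\subseteq[N]$. Applying (2) to each maximal interval of $\Gamma(X)$ gives
$$|X|-|\Gamma(X)|\le5\delta|\Gamma(X)|\le5\delta N.$$
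By the deficiency form of Hall's theorem, there is a matching $\nu$ of all but at most $5\delta N$ agents with $\nu(i)\in W_i''$.

Put two matched agents in the same pool if they have the same stopping interval $Q$ and their new seats lie in the same $Q$-tile. Give the pool their new seats, and say that it *belongs to* $Q$. Its tile lies in $W_i''\subseteq W_i$ for every member $i$. The resulting plan therefore refines $\mu$.

**Step 4: bound the width.** For each marked $Q$, let $Q^*$ be $Q$ extended by $2|Q|$ on each side. By (1), $W_i'\subseteq Q_i^*$. Consequently at most $5/\delta$ pools belong to each $Q$. By (a), the intervals $Q^*$ have total length at most $5N/\gamma$.

Perform $M=\lceil5/(\gamma\delta)\rceil$ rounds. In each round, choose an inclusion-minimal subfamily of the remaining intervals $Q^*$ that has the same union as all the remaining intervals. Declare this subfamily *retained* and remove it from further consideration.

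Among three intervals with a common point, one is contained in the union of the other two. So each round covers any integer at most twice, and each integer lies in at most $2M$ retained intervals.

Let $U$ be the union of the intervals that were never retained. Every round covers $U$, so $M|U|\le5N/\gamma$. Hence $|U|\le\delta N$. Discard all pools belonging to a $Q$ for which $Q^*$ was not retained. Their seats lie in $U$, so at most $\delta N$ more agents are lost. The total loss is at most $6\delta N\le\eta N$.

Finally, fix a tape cell $z$, and let $y$ be the number of seats used by $\mu$ at or before $z$. Suppose $z$ lies in the span of a surviving pool belonging to $Q$. Let $[\alpha,\beta]\subseteq Q^*$ be the smallest interval containing $h_i$ and $\nu(i)$ for all members $i$. No used seat separates $i$ from $h_i$. Thus the span lies strictly between used seats $\alpha-1$ and $\beta+1$, where seats $0$ and $N+1$ are imagined beyond the ends of the tape. It follows that $\alpha-1\le y\le\beta$, so $Q^*$ contains $y$ or $y+1$. There are at most $4M$ such retained intervals. The width is therefore at most
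$$20M/\delta=O(b/\delta^3).\qquad\blacksquare$$

## 4. The algorithms

### 4.1 Optimizing over plans

The following dynamic program optimizes a plan together with a reward for each gap between its seats. These rewards will later come from recursive calls.

Fix a width bound $K\ge1$ and single-peaked functions $v=(v_i)$ on the tape. Let $F$ be a table indexed by pairs of nodes of $G$, with entries in $\mathbb Z\cup\{-\infty\}$. For nodes $q,q'$ in layers $z\le z'$, define
$$
F'(q,q')=\max\left\{\operatorname{val}_v(\mathcal P)+\sum_{j=0}^{d}F(\operatorname{head}e_j,\operatorname{tail}e_{j+1})\right\}. \tag{3}
$$
The maximum ranges over:

- plans $\mathcal P$ of width at most $K$ within cells $z+1,\dots,z'$, whose seats we list as $s_1<\dots<s_d$;
- open arcs $e_1,\dots,e_d$, where $e_j$ reads $s_j$.

We use the conventions $\operatorname{head}e_0=q$ and $\operatorname{tail}e_{d+1}=q'$. The empty plan is allowed. For $z>z'$, put $F'(q,q')=-\infty$.

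**Lemma 6.** The table $F'$, with maximizers, can be computed in time $T^{O(K)}$ times a polynomial in the size of $G$, $v$ and $F$.

**Proof.** Fix $q,q'$ and read the cells from left to right. Maintain a current node, initially $q$, and $K$ registers, initially empty. A nonempty register holds a tape interval $[a,b]$ and an integer balance in $[-T,T]$.

Before reading a cell, we may initialize one empty register with any interval and balance zero. We then skip the cell or give it to a nonempty register, as follows.

- For an agent $i$, increase the balance by one and earn $\min\{v_i(a),v_i(b)\}$.
- For a seat $s$, require $s\in[a,b]$ and decrease the balance by one. Choose an open arc $e$ reading $s$. Earn $F(\text{current node},\operatorname{tail}e)$, and make $\operatorname{head}e$ the current node.

Afterwards we may empty any register whose balance is zero. At the end, all registers must be empty, and we earn $F(\text{current node},q')$.

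The cells given to a register during one lifetime, if any, form a pool whose span lies within that lifetime. Thus every run defines a plan of width at most $K$. The pool's seats lie in $[a,b]$, so single-peakedness shows that each agent earns at most its credit. No run earns more than (3).

Conversely, take any choice in (3). Give each pool $(A,S)$ a register throughout its span, with $[a,b]=[\min S,\max S]$. The width bound ensures that a register is available when needed. This run earns exactly the value of that choice.

The best run is a longest path in an acyclic graph with $|G|\,T^{O(K)}$ states. ∎

Let $F_{\rm reach}(q,q')$ be $0$ if $q'$ is reachable from $q$, possibly by the empty path, and $-\infty$ otherwise.

**Proof of Theorem 2.** Take $v_i=-c_i$ and $F=F_{\rm reach}$, and let $K$ be the width bound of Lemma 5. Run the dynamic program from source to sink, with an additional counter requiring at least $(1-\eta)n$ pooled agents.

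Apply Lemma 5 to a minimum-cost assignment. By (R1) and nonnegativity of costs, some admissible plan has value at least $-\mathrm{OPT}$. The plan we compute is at least as good, and all its seats are opened by one source–sink path. Match each pool arbitrarily, and put the unpooled agents in the remaining open seats. The pooled agents have total cost at most $\mathrm{OPT}$. ∎

### 4.2 Proof of Theorem 1

Lemma 5 could discard the most valuable agents. Applying it separately to each utility scale avoids this, but the widths then add up over all scales. We will arrange that only a bounded number of scales need to be handled together.

**Algorithm.** Let $R$ be the power of two in $[6/\varepsilon,12/\varepsilon)$. Try each shift $r\in\{0,\dots,R-1\}$ and return the best resulting assignment.

For a given shift and $c\ge0$, put
$$L_c=R^{(c-1)R+r+1},\qquad H_c=R^{cR+r}.$$
Then $L_0\le1$ and $L_{c+1}=RH_c$. Call $[L_c,H_c)$ *class $c$*, and call $[H_c,L_{c+1})$ a *gap*. Let $C$ be the least index for which $H_C$ exceeds all utilities. Define
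$$
v_i^c(z)=\begin{cases}0&\text{if }u_i(z)<L_c,\\ \min\{u_i(z),H_c\}&\text{otherwise.}\end{cases}
$$
This is a nondecreasing transformation of $u_i$, so it is single-peaked with peak $i$.

Let $K$ be $R\log_2R$ times the width bound of Lemma 5 for $\eta=1/R$. Thus $K=O(R^4\log^2R)$.

Set $F_{C+1}=F_{\rm reach}$. For $c=C,C-1,\dots,0$, obtain $F_c$ from $F_{c+1}$ by (3), using $v^c$. There are $O(|I|)$ classes, so Lemma 6 gives the claimed running time. Write
$$V=F_0(\text{source},\text{sink}).$$

**Claim A.** We can recover a feasible assignment of welfare at least $V/(1+2/R)$.

*Proof.* Unfold the maximizers in (3). The chosen arcs, together with paths witnessing the entries of $F_{\rm reach}$, form a source–sink path.

The recursive calls made by one entry concern disjoint tape intervals that avoid the seats of its plan. Hence all chosen seats are distinct and open, and each agent appears at most once in each class. The credits over all classes sum to $V$.

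Match each pool arbitrarily. An agent may now hold seats in several classes. If it has any positive credit, keep only its seat in the highest class $c$ in which its credit is positive. That credit is at least $L_c$ and at most its true utility for the seat. Its other credits sum to at most
$$\sum_{0\le d<c}H_d\le 2L_c/R.$$
So its true utility is at least its total credit divided by $1+2/R$. Remove the agents with no positive credit, and extend the resulting matching to a feasible assignment. ∎

**Claim B.** For some shift, $V\ge(1-4/R)\mathrm{OPT}$.

*Proof.* Fix an optimal path and matching. Let the *weight* $w_i$ be the utility of $i$ in this matching. Weights stay fixed throughout the proof. Discard the agents of weight zero.

*Separate the classes.* Each positive integer lies in a gap for exactly one shift. Choose a shift for which the agents with weights in gaps have total weight at most $\mathrm{OPT}/R$, and discard them. Every remaining agent has a class, determined by its weight.

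*Make the classes nest.* Process the agents in nonincreasing order of class, skipping those already discarded. If the window of the current agent contains a seat occupied by a lower-class agent, move it to the such seat nearest its own cell. Discard the previous occupant.

The mover's window shrinks, so its utility does not decrease. The discarded agent has at most $1/R$ times the mover's weight. Each agent moves at most once, so we lose total weight at most $\mathrm{OPT}/R$. The resulting matching satisfies:

**(N)** No agent's window contains a seat occupied by an agent of a lower class.

Indeed, this holds for an agent of class $c$ immediately after it is processed. Every later move enters a seat that was occupied by a class below $c$. That seat lies outside the agent's window, so the property persists.

*Form pools.* Split each class into at most $R\log_2R$ weight ranges of the form $[2^a,2^{a+1})$. Apply Lemma 5 with $\eta=1/R$ separately to the submatching of each range. Each range loses at most a $2/R$ fraction of its weight.

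For each class $c$, the resulting pools form a plan $\mathcal P_c$ of width at most $K$. By (R1) and $w_i\in[L_c,H_c)$, each of its agents has $v^c$-credit at least $w_i$. Therefore
$$\sum_c\operatorname{val}_{v^c}(\mathcal P_c)\ge(1-4/R)\mathrm{OPT}. \tag{4}$$
Moreover, $\mathcal P_c$ uses only seats occupied by class $c$. By (N) and (R2), none of these seats lies in the span of a pool of a higher class.

*Compare with the dynamic program.* Let $q,q'$ occur in this order on the optimal path, and let $J$ be the tape interval read between them. We show by downward induction on $c$ that $F_c(q,q')$ is at least the total credit of the pools of classes at least $c$ whose spans lie in $J$.

For $c=C+1$, both quantities are zero. For the induction step, use in (3) the pools of $\mathcal P_c$ whose spans lie in $J$, together with the corresponding arcs of the optimal path. Removing their seats splits $J$ into subintervals. Every higher-class span contained in $J$ avoids these seats, so it lies in one subinterval. Applying the induction hypothesis to each subinterval proves the assertion.

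Taking $c=0$ and the whole path, (4) proves the claim. ∎

The two claims give the approximation ratio
$$\frac{1-4/R}{1+2/R}\ge1-\frac6R\ge1-\varepsilon.$$
This proves Theorem 1. ∎

## 5. Three utility values: proof of Theorem 3

We reduce from the NP-complete problem Exact Cover by 3-Sets [10]. Given three-element sets $C_1,\dots,C_q\subseteq[3k]$, it asks whether $k$ of them partition $[3k]$. We may assume that every element occurs in some set.

Define
$$\widehat C_j=C_j\cup\{6k+1-e:e\in C_j\}.$$
Every $\widehat C_j$ has six elements and the same sum, $3(6k+1)$. For $f\in[6k]$, let $d_f\in[1,q]$ be the number of sets $\widehat C_j$ containing $f$.

Put $B=(k+6)(q+6)$. Call $B+1,\dots,B+q$ the *set sizes*, and call $s_f=B+q+f$ the *check size* of $f$. Create the following agents.

- For each $j$ and $f\in\widehat C_j$, create an *incidence agent* with *label* $f$. Its utility is $2$ at size $B+j$, is $1$ at all other sizes up to $s_f$, and is $0$ above $s_f$.
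- For each $f$, create $s_f-d_f+1$ *anchors*. Their utility is $1$ at size $s_f$ and $0$ elsewhere.
- Create $k(B+q)$ *fillers*. Their utility is $1$ at sizes up to $B+q$ and $0$ elsewhere.

All utilities are single-peaked in the natural order. The number of agents is
$$n=\sum_fs_f+6k+k(B+q),$$
which is polynomial. We show that welfare at least $n+6k$ is attainable exactly when an exact cover exists.

**From a cover to a partition.** For each chosen $C_j$, put its six incidence agents with fillers in a group of size $B+j$. For each $f$, put the remaining $d_f-1$ incidence agents of label $f$ with the anchors of $f$. Leave the unused fillers alone. Exactly $6k$ agents receive utility $2$, and all others receive $1$.

**From a partition to a cover.** The welfare of a partition equals
$$n+\#\{\text{agents of utility }2\}-\#\{\text{agents of utility }0\}.$$
Suppose it is at least $n+6k$. There are only $6q$ incidence agents, while each $f$ has more than $B>6q$ anchors. Hence every check size is used. Fix one group $D_f$ of each size $s_f$.

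Only $6k+k(B+q)<(k+1)B$ agents lie outside these groups. Thus at most $k$ groups have set sizes, and at most $6k$ agents receive utility $2$. It follows that nobody receives $0$, and that the agents receiving $2$ are exactly the incidence agents of $k$ distinct sets. Call these sets and agents *selected*.

Each $D_f$ contains at least $d_f-1$ agents other than the anchors of $f$. They have positive utility, so they are unselected incidence agents with labels at least $f$. There are exactly $\sum_f(d_f-1)$ unselected incidence agents. Hence $D_f$ contains exactly $d_f-1$ of them, and this accounts for all of them.

The selected labels sum to $3k(6k+1)=\sum_f f$. So the unselected labels sum to $\sum_f f(d_f-1)$. This forces every incidence agent in $D_f$ to have label exactly $f$. Each label therefore occurs exactly once among the selected agents, and the selected sets form an exact cover.

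**Strict preferences and costs.** Choose a peak $p_i$ of $u_i$ and put
$$u_i'(s)=n^2u_i(s)+n-|s-p_i|.$$
This function strictly increases up to $p_i$ and strictly decreases afterwards. In every partition, the added terms sum to a number in $[n,n^2]$. Thus every maximizer for $u'$ is a maximizer for $u$. The costs $2n^2+n-u_i'(s)$ are nonnegative, polynomially bounded, and naturally single-peaked in the sense of [1]. ∎

## 6. Monroe with Borda scores: proof of Theorem 4

The *rank* of a candidate for a voter is the number of candidates that the voter prefers to it. Maximizing Borda utility is equivalent to minimizing total rank.

We reduce from the NP-complete problem 3-Dimensional Matching [10]. We are given $\ell\ge1$ triples in $[k]\times Y\times Z$, where $Y$ and $Z$ are disjoint sets of size $k$. The question is whether $k$ triples cover each element of the three coordinate sets exactly once. Put
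$$D=16k\ell,\qquad t=32k^2,\qquad a_j=jD,\qquad b_j=jD+\ell\quad(j\in[k]).$$

The candidates are the integers in $[-tD,tD]$, in their natural order. If the $r$-th triple is $(j,y,z)$, set $E_{a_j+r}=\{y,z\}$. For all other candidates $p$, set $E_p=\varnothing$.

**Element voters.** For each $e\in Y\cup Z$, create a voter who ranks candidates by distance from $0$. For $p>0$, it puts $p$ before $-p$ exactly when $e\in E_p$. Its rank for $p>0$ is $2p-\mathbf 1[e\in E_p]$.

**Local voters.** For each $j$, create $t$ voters with peak $a_j$ and $t+2$ voters with peak $b_j$. Each ranks the candidates in three stages:

1. Candidates within distance $D/2$ of its peak, by distance. Voters at $a_j$ break ties to the left, and voters at $b_j$ break ties to the right.
2. All remaining candidates on the left, from nearest to farthest.
3. All remaining candidates on the right, from nearest to farthest.

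All rankings are strict and single-peaked. We elect $k$ winners, each receiving $2t+4$ voters. The construction has polynomial size. Set
$$\Theta=\sum_{j=1}^k(2t\ell+4b_j-2).$$
Then
$$\Theta\le2kt\ell+8k^2D=3tD/8<tD/2.$$

Suppose $p\in[a_j,b_j]$ receives all local voters of $j$ and two element voters $e,e'$. Their total rank is
$$
2t(p-a_j)+2(t+2)(b_j-p)+4p-|E_p\cap\{e,e'\}|
=2t\ell+4b_j-|E_p\cap\{e,e'\}|. \tag{5}
$$
A three-dimensional matching therefore gives an assignment of total rank $\Theta$.

Conversely, consider an optimal assignment and suppose its total rank is at most $\Theta$.

**There is one winner near each $[a_j,b_j]$.** The zones $[a_j-D/4,b_j+D/4]$ are disjoint and contain only positive candidates. A candidate's rank is at least its distance from the voter's peak. If zone $j$ had no winner, its local voters would contribute more than $2t\cdot D/4>\Theta$. So each zone contains exactly one winner $p_j$.

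**All local voters of $j$ are assigned to $p_j$.** For these voters, $p_j$ is within distance $D/2$ of their peak, and all other winners are farther away. They therefore prefer $p_j$ to every other winner. They rank each $p_{j'}$ with $j'>j$ below all $tD>\Theta$ negative candidates, so none is assigned to such a winner.

Suppose some local voter is not assigned to the winner of its own zone, and choose one with the largest zone index $j$. It is assigned to $p_{j'}$ for some $j'<j$. No local voter of another zone is assigned to $p_j$, so $p_j$ has an element voter. Swapping these two voters strictly improves both ranks, since $0<p_{j'}<p_j$. This contradicts optimality.

**The winners encode a matching.** Each $p_j$ now has its $2t+2$ local voters and exactly two element voters. If $p_j=a_j-d$ with $d\ge1$, their total rank is
$$t(2d-1)+2(t+2)(\ell+d)+4(a_j-d)=2t\ell+4b_j+t(4d-1).$$
If $p_j=b_j+d$ with $d\ge1$, it is
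$$2t(\ell+d)+(t+2)(2d-1)+4(b_j+d)>2t\ell+4b_j.$$

Together with (5), this shows that group $j$ has total rank at least $2t\ell+4b_j-2$. Equality requires its two element voters to form an input triple with $j$. Since the overall rank is at most $\Theta$, equality holds for every $j$. These triples form a three-dimensional matching. ∎

## 7. One peak is essential

In Maximum Coverage, one chooses $k$ of the given sets to cover as many elements as possible. Unless P = NP, it has no polynomial-time $(1-1/e+\varepsilon)$-approximation for any fixed $\varepsilon>0$ [8]. Under the same assumption, it has no PTAS when every element lies in exactly two sets [9].

**Proposition 7.** Unless P = NP, welfare in unrestricted anonymous hedonic games has no polynomial-time $(1-1/e+\varepsilon)$-approximation for any fixed $\varepsilon>0$. It has no PTAS even with utilities in $\{0,1\}$ and at most two approved sizes per agent.

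**Proof.** Take sets $C_1,\dots,C_q$ on $N$ elements and a budget $k\le q$. Put $B=N+kq$ and $n=k(B+q)$. For each element $e$, create an agent with utility $1$ at size $B+j$ whenever $e\in C_j$, and utility $0$ otherwise. The other $n-N$ agents always have utility $0$.

A partition has at most $k$ groups larger than $B$. It therefore yields at most $k$ sets covering at least as many elements as its welfare. Conversely, for any $k$ sets, groups of the corresponding sizes can be formed simultaneously, and each is large enough to hold all element agents. So any coverage value can be attained as welfare. Both hardness statements transfer. ∎
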